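# A short proof of the classification of crossing changes between genus one fibered knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishihara and Rathbun classified the generalized crossing changes between genus one fibered knots in closed oriented 3-manifolds. Their proof rests on Dehn surgery theorems of Gabai and Ni. We prove the full classification by one cut-and-paste argument and one equation in the free group of rank two.

## 1. Introduction

A *GOF-knot* is the binding of an open book whose page is a once-punctured torus. A *crossing circle* for a knot $K$ is the boundary $L$ of a disc meeting $K$ in two points of opposite sign. Surgery on $L$ with coefficient $-1/q$, where $q\neq0$, is a *generalized crossing change of order $q$*. We write $\cong$ for equivalence of links under orientation-preserving homeomorphisms. Two crossing changes are *equivalent* if they have the same order and equivalent links $K\cup L$.

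### Notation

Let $F$ be a once-punctured torus, drawn as a disc with two bands. The cores of the bands give generators $a,b$ of $\pi=\pi_1(F,*)$, with $\partial F=aba^{-1}b^{-1}$. Let $\alpha$ be the arc along which the initial end of the $b$-band is attached. We take $*$ to be the terminal point of $\alpha$, so that $a=\gamma\alpha$ for an arc $\gamma\subset\partial F$.

A mapping class $f$ of $F$ rel boundary is determined by its action on $\pi$ [Ep]. We write $f=(f(a),f(b))$ and compose from right to left. The Dehn twists about the two cores are
$$T_a=(a,\ ba),\qquad T_b=(ab^{-1},\ b).$$
Put $\Delta=(T_aT_b)^3$. Then
$$\Delta=(ba^{-1}b^{-1},\ bab^{-1}a^{-1}b^{-1}),\qquad \Delta^{-1}=(aba^{-1}b^{-1}a^{-1},\ ab^{-1}a^{-1}).$$

Let $K_h$ be the binding of the open book with monodromy $h$. Let $L_\alpha$ be the crossing circle whose disc meets a page exactly in $\alpha$. Following [IR, §3.3], we orient open books so that $T_aT_b$ gives the left-handed trefoil, and we set
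$$GOF(0;k,\ell)=K_{T_b^\ell T_a^k},\qquad GOF(\pm1;m)=K_{\Delta^{\pm1}T_a^m}.$$
Section 5 derives the surgery diagrams of these knots.

**Theorem** (Ishihara–Rathbun [IR, Theorem 1.1]). *Let $K\not\cong K'$ be GOF-knots in a closed oriented 3-manifold $M$, related by a generalized crossing change of order $q$ along $L$. After possibly exchanging $K$ and $K'$,*
$$K\cup L\cong K_h\cup L_\alpha,\qquad K'\cup L\cong K_{h'}\cup L_\alpha,$$
*where, for some $n\in\mathbb Z$, the data form one of the following rows.*

| | $q$ | $h$ | $h'$ | knots |
|---|---|---|---|---|
| (1) | $\pm2$ | $T_bT_a^n$ | $T_b^{-1}T_a^n$ | $GOF(0;n,1)$, $GOF(0;n,-1)$ |
| (2) | $\pm1$ | $T_b^2T_a^n$ | $T_b^{-2}T_a^n$ | $GOF(0;n,2)$, $GOF(0;n,-2)$ |
| (3) | $\pm1$ | $\Delta T_a^{n-2}$ | $\Delta^{-1}T_a^{n+2}$ | $GOF(1;n-2)$, $GOF(-1;n+2)$ |

*The sign of $q$ is determined by the direction of the change. Conversely, each row is realized by a generalized crossing change along $L_\alpha$.*

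### Previous work

The only earlier proof I know is that of [IR]. It has three stages.

1. Gabai's theorem on the Thurston norm under Dehn filling [Ga, Corollary 2.4] is used, as in [ST2], to move $L$ off a fiber. That theorem is proved with sutured manifold hierarchies.
2. Results of Buck, Ishihara, Rathbun and Shimokawa [BIRS, Theorems 3 and 5] show that the twisting arc meets its image under the monodromy in at most one interior point. They rest on Ni's classification of surgeries in product manifolds that yield products [Ni], which also supplies the change in monodromy.
3. A case analysis of such arcs determines the monodromy.

### What is new

The statement is that of [IR]. The proof is new and uses none of the results just listed.

- Stage 1 is replaced by Lemma 1, which proves the needed consequence of Gabai's theorem by a single cut-and-paste of two surfaces.
- Stages 2 and 3 are replaced by solving $w^pb=a^ib^{\pm1}a^j$ in $\pi$. The solution gives the order, the crossing circle and both monodromies together.

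Besides elementary surface topology, the classification uses one classical fact.

> **(F)** An incompressible Seifert surface of a fibered knot that is homologous to the fiber in the knot exterior is isotopic to the fiber.

This follows from [Wa, Proposition 3.1] applied in the infinite cyclic cover; see also [Th, §3]. The converse part of the theorem also uses Stallings' fibering criterion [St].

Several ideas are borrowed. The cut-and-paste is the double curve sum of [Th], in the intersection-and-union form used in [ST1] and [Kak]. Kalfagianni [Kal] treats a crossing change as a Dehn twist on the boundary of a thickened Seifert surface. Sekino [Se] studies GOF-knots through words in the free group of rank two.

## 2. Twisting a Seifert surface

Seifert surfaces are connected and orientable. In this section $K$ may be any null-homologous knot, with crossing circle $L=\partial D$.

A Seifert surface has algebraic intersection number zero with $L$, so tubing along $L$ makes it disjoint from $L$. Let $S$ have the least genus $g$ among Seifert surfaces disjoint from $L$. In general position, $S\cap D$ is one arc together with some circles. Shrink $D$ to a thin neighborhood of the arc. This isotopes $L$ in $M\setminus K$, and now $S\cap D$ is a single arc.

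Let $V=S\times[-1,1]$ and $W=\overline{M\setminus V}$. The knot $K=\partial S\times\{0\}$ divides $\partial V=\partial W$ into two copies $S_+$ and $S_-$ of $S$. The circle $L$ is the boundary of the disc $(S\cap D)\times[-1,1]$, pushed slightly into $W$.

The crossing change is effected by a homeomorphism $\tau\colon V\to V$ that twists $q$ times along this disc. Put
$$K'=\tau(K),\qquad S'=\tau(S),\qquad S'_\pm=\tau(S_\pm).$$

**Lemma 1.** *At least one of the Seifert surfaces $S$ and $S'$ is incompressible.*

*Proof.* On $\partial W$, the twist is supported in an annulus $N=(\mathbb R/2\mathbb Z)\times[0,1]$ parallel to $L$. Choose coordinates $(\theta,t)$ in which
$$S_+\cap N=\{\theta\in[0,1]\},\qquad S'_+\cap N=\{\theta-2qt\in[0,1]\}.$$
Let $R_\pm=\overline{S_\pm\setminus N}=\overline{S'_\pm\setminus N}$. By a *copy* of $R_\pm$ we mean a subsurface isotopic to it in $\partial W$.

Enlarge $S'_+$ slightly at the expense of $S'_-$, so that $K'$ is transverse to $K$. The coordinates show the following, for each choice of sign.

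> $(*)$ The intersection $S_\pm\cap S'_\pm$ consists of a copy of $R_\pm$ and $|q|-1$ rectangles. Each side of such a rectangle either lies on $K$ and cuts across the band $S'_\pm\cap N$, or lies on $K'$ and cuts across the band $S_\pm\cap N$.

A *region* is a compact 3-dimensional submanifold $C\subset W$ whose frontier is a properly embedded surface. Its *base* is $C\cap\partial W$. Let $x(C)$ be minus the Euler characteristic of the frontier, with sphere components omitted.

**Step 1: a lower bound.** *Suppose the base of $C$ is a copy of $R_+$ or $R_-$, possibly together with some extra discs. Suppose that no extra disc shares its boundary with a disc component of the frontier. Then $x(C)\ge 2g-2$.*

By symmetry and an isotopy, assume the copy is $R_+$ itself. Let $Y$ be the union of the frontier components that meet $\partial R_+$. Every other component is a sphere or has $\chi\le0$, so $-\chi(Y)\le x(C)$.

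Cap off the remaining boundary circles of $Y$ with the extra discs they bound, and push the caps into the interior of $W$. Then add the band $S_+\cap N$. The result is a connected surface with boundary $K$. It is orientable, because $Y\cup R_+$ lies in the orientable surface $\partial C$ and the band extends the orientation of $R_+$. It misses $L$, which lies just inside $W$ along the core of $N$. It has $-\chi\le x(C)+1$, so minimality of $g$ gives $2g-1\le x(C)+1$.

**Step 2: two regions.** Suppose that $S$ and $S'$ both compress. A compressing disc for $S$ gives a disc in $W$ whose boundary is essential in $S_+$ or $S_-$. Take a regular neighborhood of the union of that subsurface and the disc; in the case of $S_-$, pass to the complementary region. This gives a region $A$ with
$$A\cap\partial W=S_+,\qquad x(A)\le 2g-3.$$
Likewise there is a region $B$ with
$$B\cap\partial W=S'_+,\qquad x(B)\le 2g-3.$$

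Among all pairs of regions with these properties, choose one whose frontiers $P$ and $Q$ are transverse and meet in as few circles as possible.

*No circle of $P\cap Q$ bounds a disc in $P$ or $Q$ whose interior misses $P\cap Q$.* Indeed, suppose $E\subset P$ is such a disc. Add a thin neighborhood of $E$ to $B$, or remove it from $B$, according to the side of $Q$ on which $E$ lies. This surgers $Q$ along $E$ and eliminates the circle. It raises $\chi(Q)$ by $2$ and raises the number of sphere components by at most one, so $x(B)$ does not increase. This contradicts our choice. The case $E\subset Q$ is the same.

**Step 3: cut and paste.** Let
$$C_+=A\cap B,\qquad C_-=\overline{W\setminus(A\cup B)},$$
with frontiers $Y_+$ and $Y_-$. The base of $C_\pm$ is $S_\pm\cap S'_\pm$. Since $Y_+\cup Y_-=P\cup Q$ and $Y_+\cap Y_-=P\cap Q$, we have
$$\chi(Y_+)+\chi(Y_-)=\chi(P)+\chi(Q).$$

A sphere component of any of these four surfaces misses $P\cap Q$, since otherwise an innermost disc on it would contradict Step 2. So the same spheres occur on both sides of the equation, and
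$$x(C_+)+x(C_-)=x(A)+x(B)\le 2(2g-3).$$

Say $x(C_+)\le2g-3$; the other case is symmetric, using the complements of $A$ and $B$. By $(*)$ and Step 1, the boundary of one of the rectangles bounds a disc component $Z$ of $Y_+$. For $|q|=1$ there are no rectangles, and we are done.

**Step 4: the disc $Z$.** By Step 2, $Z$ contains no circle of $P\cap Q$. So it meets $P\cap Q$ in two disjoint arcs ending at the four corners of the rectangle. Either arc cuts off a disc $E\subset Z$ whose interior misses $P\cap Q$ and which meets $\partial W$ in one side $e$ of the rectangle.

Say $E\subset P$; the case $E\subset Q$ is symmetric. Then $E\subset B$. Remove a thin neighborhood of $E$ from $B$. The new base is $S'_+$ cut along $e$, which is a copy of $R_+$ by $(*)$. The new frontier is a boundary compression of $Q$, so the new region has $x=x(B)-1\le2g-4$. This contradicts Step 1. ∎

## 3. Both surfaces are pages

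If $b_1(M)>0$, a Seifert surface need not be homologous to a given fiber. The next lemma covers that case as well.

**Lemma 2.** *Every incompressible Seifert surface of a GOF-knot is a page of a genus one open book.*

*Proof.* Write the knot exterior as the mapping torus $X$ of $f\colon F\to F$, with coordinates $(z,t)$. Let $\xi\in H^1(X;\mathbb Z)$ be dual to the surface, with value $1$ on the meridian. By (F), it suffices to find a genus one open book with fiber class $\xi$. If $\xi|_F=0$, the given one will do.

Otherwise, $\xi|_F$ is a nonzero multiple of the class dual to an oriented nonseparating simple closed curve $c$. Since $\xi|_F$ is $f$-invariant, $f(c)$ is homologous to $c$. On a once-punctured torus it is therefore isotopic to $c$. So we may assume that $f$ is the identity on an annulus around $c$.

Represent $\xi|_F$ by a map $u\colon F\to\mathbb R/\mathbb Z$ that vanishes outside this annulus. Then $u\circ f=u$, and $(z,t)\mapsto t+u(z)$ is a fibration of $X$ in the class $\xi$. It agrees with the old fibration near $\partial X$, and its fibers are copies of $F$. ∎

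Now let $K$ and $K'$ be as in the theorem. By Lemmas 1 and 2, one of $S$ and $S'$ has genus one, so both do. If either were compressible, its boundary would bound a disc, contradicting Lemma 2. Hence **both $S$ and $S'$ are genus one pages.**

The arc $S\cap D$ is nonseparating in $S$. Otherwise it would cut off a disc, $\tau$ would be isotopic to the identity of $V$, and $K'$ would be isotopic to $K$. We may therefore identify $S$ with $F$, preserving orientation, so that $\tau$ twists the thickened $b$-band. We identify $S'$ with $F$ through $\tau$. Then $L=L_\alpha$ for both pages, and it remains to find the two monodromies $h$ and $h'$.

## 4. An equation in the free group

### The equation

Pushing $S$ onto $S_\pm$, rel boundary, induces isomorphisms $i_\pm\colon\pi\to\pi_1(W,*)$. Name the sides so that $h=i_+^{-1}i_-$, and identify $\pi_1(W,*)$ with $\pi$ by $i_+$. Thus $i_+=(a,b)$ and $i_-=(h(a),h(b))$.

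The loop $\partial(\alpha\times[-1,1])$ runs backwards along the copy of $\alpha$ in $S_+$ and then forwards along the copy in $S_-$. Since $a=\gamma\alpha$ with $\gamma\subset\partial F$, this loop represents
$$w=a^{-1}h(a).$$

The twist $\tau$ fixes both copies of $a$. Each copy of $b$ begins by running once through the twisted band, so $\tau$ multiplies it on the left by $w^p$. Here $p=\pm q$, with a sign that depends only on our orientation conventions. Exchanging $K$ and $K'$ negates $q$, so **we may assume $p=|q|>0$.**

The two push-offs of $S'$ therefore induce $\phi=(a,\ w^pb)$ and $(h(a),\ w^ph(b))$. Since $S'$ is a page, $\phi$ is an automorphism of $\pi$, and
$$h'=\phi^{-1}\circ\big(h(a),\ w^ph(b)\big).\tag{A}$$

We now record two conditions on $w$. First, since $a$ and $w^pb$ generate $\pi$,
$$w^pb=a^ib^{\epsilon}a^j\qquad\text{for some } i,j\in\mathbb Z,\ \epsilon=\pm1.\tag{B}$$
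This is a standard observation going back to Nielsen. To see it, write $w^pb=a^iva^j$, where the reduced word $v$ begins and ends with a letter $b^{\pm1}$. Every nonzero power of $v$ also begins and ends with such a letter, and is at least as long as $v$. These powers do not cancel against powers of $a$, so $b\in\langle a,v\rangle$ forces $v$ to have length one.

Second, $h$ fixes $aba^{-1}b^{-1}$. Substituting $h(a)=aw$ gives $h(b)\,aw\,h(b)^{-1}=bab^{-1}w$. Hence
$$aw\ \text{ is conjugate to }\ bab^{-1}w.\tag{C}$$

### Its solutions

We use two elementary facts about free groups. Conjugate cyclically reduced words are cyclic permutations of each other. The centralizer of a nonzero power of a basis element is generated by that element.

**Case $\epsilon=-1$.** Here $w^p=a^ib^{-1}a^jb^{-1}$. Change the identification of $S$ with $F$ by $T_a^i$, which is supported off the $b$-band. This replaces $w$ by $T_a^i(w)$. After renaming $j$, we have $w^p=b^{-1}a^jb^{-1}$.

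Suppose $j\ne0$. Then this word is not a proper power, so $p=1$. By (C), $ab^{-1}a^jb^{-1}$ is conjugate to $a^{j+1}b^{-2}$. This is false, because the two letters $b^{-1}$ are cyclically adjacent in the second word but not in the first.

So $j=0$ and $w^p=b^{-2}$. Thus $w=b^{-\ell}$ with $p\ell=2$.

**Case $\epsilon=+1$.** Here $w^p=a^iba^jb^{-1}$. If $ij\neq0$, this word is not a proper power, so $p=1$. If $ij=0$, then $w$ is a power of $a$ or of $bab^{-1}$. Either way, $w=a^rba^sb^{-1}$ for some $r,s$.

By (C), $a^{r+1}ba^sb^{-1}$ is conjugate to $a^rba^{s+1}b^{-1}$. A word of this shape with both exponents nonzero is conjugate to no other word of this shape. So
$$(r+1)s=0=r(s+1),$$
which gives $r=s\in\{0,-1\}$. Thus either $w=1$, or $w=a^{-1}ba^{-1}b^{-1}$ and $p=1$.

### The monodromies

In all cases $h(a)=aw$ equals $h_0(a)$, where $h_0$ is $T_b^\ell$, the identity, or $\Delta$. The automorphism $h_0^{-1}h$ fixes $a$ and $aba^{-1}b^{-1}$. It therefore multiplies $b$ on the right by an element commuting with $a$. So $h=h_0T_a^n$ for some $n$.

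Since $h(b)=h_0(b)h_0(a)^n$, formula (A) becomes
$$h'=h_0'T_a^n,\qquad h_0'=\phi^{-1}\circ\big(h_0(a),\ w^ph_0(b)\big).$$

- **If $w=1$,** then $h'=h$. So $K'\cong K$, which is excluded.

- **If $w=b^{-\ell}$ with $p\ell=2$,** then $h_0=T_b^\ell$ and $\phi=(a,b^{-1})$. Hence
$$h_0'=\phi^{-1}\circ(ab^{-\ell},\ b^{-1})=(ab^{\ell},\ b)=T_b^{-\ell}.$$
The values $(p,\ell)=(2,1)$ and $(1,2)$ give rows (1) and (2).

- **If $w=a^{-1}ba^{-1}b^{-1}$ and $p=1$,** then $h_0=\Delta$ and $\phi=(a,\ a^{-1}ba^{-1})$, so $\phi^{-1}=(a,\ aba)$. Hence
$$h_0'=\phi^{-1}\circ(ba^{-1}b^{-1},\ a^{-2}b^{-1})=(aba^{-1}b^{-1}a^{-1},\ a^{-3}b^{-1}a^{-1})=\Delta^{-1}T_a^4.$$
Replacing $n$ by $n-2$ gives row (3).

This proves the classification.

For the converse, take $h$ from any row and twist along $L_\alpha$ with the corresponding $p$. The computations above show that both push-offs of $S'$ induce isomorphisms onto the fundamental group of the handlebody $W$. By Stallings' criterion, a Seifert surface with this property and irreducible complement is a page. Its monodromy is the listed $h'$, by (A). ∎

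## 5. The surgery diagrams

In their introduction, Ishihara and Rathbun present these knots by surgery diagrams, which they later obtain from the monodromies by Kirby calculus. We include a direct translation for completeness. Nothing above depends on it.

**The knots $GOF(0;k,\ell)$.** Take a flat annulus in $S^3$, encircle it by a meridian of its core, and perform $-k$ surgery on that meridian. The annulus becomes a page whose monodromy is the $k$-th power of the Dehn twist about its core.

Plumbing two such annuli gives the monodromy $T_b^\ell T_a^k$. The boundary of the plumbing and the two meridians form the Borromean rings, with coefficients $-k$ and $-\ell$. The circle $L_\alpha$ encircles the $b$-band, parallel to the second meridian.

**The knots $GOF(\pm1;m)$.** Let $U$ be the closure of the positive one-crossing 2-braid and let $U_0$ be its axis. Together they form the $(2,4)$-torus link. In the disc bounded by $U_0$, draw a figure-eight curve with one lobe around each point of $U$. Resolve its double point as a negative crossing, and call the result $K$. The three components form the link L8n5, with Conway symbol $(2,2)(2,2-)$ and chirality fixed by these signs. Perform $0$ surgery on $U_0$ and $-m$ surgery on $U$.

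After the first surgery, the exterior of $U$ in $S^2\times S^1$ fibers in annuli, with monodromy exchanging the two boundary circles. The knot $K$ runs twice around one annulus with one crossing. It can thus be pushed into the surgery solid torus of $U$, where it is the $(2,-1)$-cable of the core in the framing given by the annuli.

The cable space fibers in pairs of pants, with monodromy a half-turn exchanging two cuffs. The pants and annuli join to form once-punctured tori. So $K$ has monodromy $\Delta T_a^{m+d}$ for some $d$. The exponent of $\Delta$ is $+1$ because the cable, like the left-handed trefoil, is negative. The integer $d$ is independent of $m$, because raising $m$ by one adds one twist about the core of the annulus, as in the first family.

For $m\ne-2$, the surgered manifold is Seifert fibered over $S^2(2,2,|m+2|)$ with first homology of order $4$, so its fundamental group is finite. But $\Delta T_a^{-2}=T_bT_a^2T_b$ is conjugate to $T_b^2T_a^2$, whose manifold is $\mathbb{RP}^3\#\mathbb{RP}^3$. Hence $d=0$ and $K=GOF(1;m)$.

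Finally, reversing orientation inverts the monodromy, so $GOF(-1;m)$ is the mirror image of $GOF(1;-m)$.
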